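\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Nm}{\mathrm N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\dbl}{\mathrm{dbl}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\cL}{\mathcal L}

\title{Doubling method Jacobi sums for arbitrary characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
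Yost-Wolff and Zelingher evaluated the doubling method Jacobi sum of an irreducible representation of a finite classical group, assuming that the characteristic is odd and that the twisting character $\chi$ is not conjugate-dual. We remove both assumptions. For conjugate-dual $\chi$ we evaluate the sum for every irreducible representation, in terms of its Lusztig symbol or partition. The answer is in general not constant on Lusztig series. We also give an explicit correction of the kernel on the locus $\det(1+g)=0$, after which stability and the Gauss sum formula hold for every $\chi$ and over every finite field.
\end{abstract}

\maketitle

\section{Introduction}

Gauss sums play the role of local constants over finite fields. Let $\F$ be a field with $q$ elements and let $\psi$ be a non-trivial additive character of $\F$. For a character $\alpha$ of $\F^\times$ put
$$\tau(\alpha,\psi)=-q^{-1/2}\sum_{x\in\F^\times}\alpha^{-1}(x)\psi(x).$$
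Kondo \cite{Ko} attached a Gauss sum to each irreducible representation of $\mathrm{GL}_n(\F)$ and factored it into abelian ones. For classical groups, a well behaved replacement comes from the finite field doubling method, developed by Chang \cite{Cha} and Girsch--Zelingher \cite{GZ}.

Let $G$ be the unitary, symplectic or special orthogonal group of a space $V$ over $\E$. Here $[\E:\F]=2$ in the unitary case and $\E=\F$ otherwise. Let $n$ be the absolute rank of $G$ and $\mathfrak g$ its Lie algebra. For a class function $\Phi$ and an irreducible representation $\pi$ of $G$, define the scalar $J(\pi,\Phi)$ by
$$|\mathfrak g|^{-1/2}\sum_{g\in G}\Phi(g)\pi(g)=J(\pi,\Phi)\cdot\mathrm{id}_\pi .$$
The function $\Phi$ is \emph{stable} if $J(\pi,\Phi)$ is constant on geometric Lusztig series. For a character $\chi$ of $\E^\times$ let $\Phi_\chi(g)=\chi(\det(1+g))$, with $\chi(0)=0$. The \emph{doubling method Jacobi sum} is $J^\dbl(\pi,\chi)=J(\pi,\Phi_\chi)$.

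Let $\chi_0$ be the character $a\mapsto\chi(a^{2/[\E:\F]})$ of $\F^\times$. One calls $\chi$ \emph{conjugate-dual} if $\chi_0=1$. For odd $q$ and $\chi_0\ne1$, Yost-Wolff and Zelingher \cite{YZ} proved that $\Phi_\chi$ is stable, and that $J^\dbl(\pi,\chi)$ is an explicit multiple of the Gauss sum of the transfer of $\pi$ to a general linear group.

They left the conjugate-dual case open. It includes $\chi=1$, which corresponds to the untwisted standard gamma factor. In this case \cite[Appendix C]{YZ} computes pairings of $\Phi_\chi$ with Deligne--Lusztig characters. Girsch and Zelingher \cite{GZ} relate the sum for cuspidal $\pi$ to $p$-adic local factors, and they evaluate it for cuspidal representations coming from characters in general position. See also \cite{Kim} for symplectic groups of low rank, and \cite{EL} for the underlying intertwining operators.

In this paper we treat all $\chi$, all $\pi$ and all $q$. We begin by correcting the kernel. For $g\in G$ put $d(g)=\dim_\E\ker(1+g)$. Let $\Delta(g)$ be the discriminant of the form $\langle(1+g)v,w\rangle$ on $V/\ker(1+g)$, divided by that of $V$ (see \S\ref{ss:groups}). If $\chi_0\neq1$, put $\Phi^\st_\chi=\Phi_\chi$. If $\chi_0=1$, put
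$$\Phi_\chi^\st(g)=\chi(\Delta(g))\,\kappa_\chi(d(g)),$$
where
$$\kappa_\chi(d)=\begin{cases}
\prod_{i=1}^{d}(1+(-q)^i)&G\text{ unitary},\\
\prod_{i=1}^{\lceil d/2\rceil}(1-q^{2i-1})&G\text{ orthogonal, or $G$ symplectic and }\chi=1,\\
(\chi(-1)q)^{d/2}\prod_{i=1}^{d/2}(1-q^{2i-1})&G\text{ symplectic, $\chi\ne1$, $d$ even},\\
0&G\text{ symplectic, $\chi\ne1$, $d$ odd}.
\end{cases}$$
Then $\Phi_\chi^\st(g)=\Phi_\chi(g)$ whenever $\det(1+g)\neq0$. Write $J^\st(\pi,\chi)=J(\pi,\Phi^\st_\chi)$. Put $b=2$ if $\dim_\F V$ is odd and $b=1$ otherwise, and set
$$c_V(\chi,\psi)=(-1)^{\mathrm{rel.rank}\,G}\,\chi(b)\,\tau(\chi_0,\psi)^{-n}.$$
For $\chi_0\ne1$ this is the normalizing factor of \cite{YZ}.

\begin{theorem}\label{thm:A}
For every $q$ and every $\chi$, the function $\Phi_\chi^\st$ is stable. If $\pi$ occurs in the Deligne--Lusztig character $R_T^G(\theta)$, then
$$J^\st(\pi,\chi)=c_V(\chi,\psi)\,\tau(\theta^\natural\times\chi,\psi),$$
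where $\tau(\theta^\natural\times\chi,\psi)$ is the Gauss sum \eqref{eq:gauss} of the transfer of $(T,\theta)$.
\end{theorem}

Up to a non-zero constant, the right hand side is the Braverman--Kazhdan gamma factor \cite{BK} of the standard representation of the dual group, twisted by $\chi$ (see \cite[\S3.4]{YZ}). So Theorem \ref{thm:A} gives the corresponding kernel in closed form for every $\chi$. The general theory \cite{BK,Che,LL} describes this kernel as a Weyl group average of functions induced from tori. For general linear groups, a function of the rank of $1+g$ similar to $\kappa_1$ appears in \cite[\S3.1.1]{YZ}.

Next we evaluate the original sum. Let $\chi$ be conjugate-dual, and let $\pi$ lie in the rational Lusztig series of $s\in G^*$. The character $\chi$ singles out an eigenvalue of $s$, and hence a factor $H$ of the connected centralizer of $s$. The group $H$ is a classical group of some rank $m\geq0$, and Jordan decomposition attaches to $\pi$ a unipotent character $\rho$ of $H$ (see \S\ref{ss:jordan}). Define integers
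$$u_a=\sum_{k=0}^a q^k\prod_{i=k+1}^a(1-q^{2i}),\qquad v_a=\sum_{k=0}^a\ \prod_{i=k+1}^{a}\big((-q)^{i}-1\big).$$

\begin{theorem}\label{thm:B}
For every $q$, every conjugate-dual $\chi$, and every irreducible $\pi$ occurring in $R_T^G(\theta)$,
$$J^\dbl(\pi,\chi)=q^{m-n}P(\rho)\,c_V(\chi,\psi)\,\tau(\theta^\natural\times\chi,\psi).$$
Here $P(\rho)=1$ if $m=0$. Otherwise $P(\rho)$ is given as follows.
\begin{enumerate}
\item Suppose that $H$ is symplectic or orthogonal. Let $(\Lambda^+,\Lambda^-)$ be the symbol of $\rho$, with entries $a_1\le\dots\le a_N$. Put $\sigma_i=\pm1$ according to the row $\Lambda^\pm$ from which $a_i$ is taken, and $z_i=\sigma_iq^{a_i}$. Then
$$P(\rho)=(-1)^{|\Lambda^+|-1}q^{\lfloor (N-2)^2/4\rfloor}\sum_{i=1}^N\frac{\sigma_iu_{a_i}}{\prod_{j\ne i}(z_i-z_j)}.$$
\item Suppose that $H$ is unitary. Let $\rho$ correspond to the partition $\lambda_1\le\dots\le\lambda_N$ of $m$. Put $a_i=\lambda_i+i-1$ and $z_i=(-q)^{a_i}$. Then
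$$P(\rho)=(-1)^m(-q)^{\binom{N-1}2}\sum_{i=1}^N\frac{v_{a_i}}{\prod_{j\ne i}(z_i-z_j)}.$$
\end{enumerate}
\end{theorem}

It follows that $J^\dbl(\cdot,\chi)$ is constant on the rational series of $s$ only when $H$ is a torus (Corollary \ref{cor:unstable}). So the correction in Theorem \ref{thm:A} is necessary. For trivial $\pi$ and $\chi$, the sum counts the elements without eigenvalue $-1$, as in the work of Neumann--Praeger \cite{NP}. In general, Theorem \ref{thm:B} is an analog of Renteln's formula \cite{Re} for the spectrum of the derangement graph of a symmetric group. Both theorems pass to similitude groups (Remark \ref{rem:sim}), and Theorem \ref{thm:A} gives the converse theorem anticipated in \cite{YZ} (Corollary \ref{cor:converse}).

The proof of Theorem \ref{thm:A} does not use the multiplicativity theorem of \cite{GZ}, on which \cite{YZ} relies. We show that $\Phi^\st_\chi$ is the trace function of the full direct image of a Kummer sheaf from the open set $\det(1+g)\ne0$. By smooth base change, this direct image commutes with induction from a maximal torus. The device of inducing from the torus and taking Weyl group invariants is due to Braverman and Kazhdan. For Theorem \ref{thm:B} we compare the two kernels on tori, and recognize Lusztig's Fourier transform as the Laplace expansion of a determinant.

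Section \ref{s:prelim} contains preliminaries. Theorem \ref{thm:A} is proved in Section \ref{s:stable} and Theorem \ref{thm:B} in Section \ref{s:dual}. Appendix \ref{app} evaluates the matrix sums that produce $\kappa_\chi$.

\section{Preliminaries}\label{s:prelim}

The characteristic $p$ of $\F$ is arbitrary. We write $\F_k$ for the extension of degree $k$, and $x\mapsto x^c$ for the generator of $\mathrm{Gal}(\E/\F)$. Bold letters denote varieties over $\F$, and the corresponding plain letters denote their rational points.

\subsection{Classical groups}\label{ss:groups}
The space $V$ carries a non-degenerate form $\langle\cdot,\cdot\rangle$, linear in the first variable. It is skew-hermitian, or alternating, or the polar form of a quadratic form. (A hermitian form becomes skew-hermitian after scaling.) In the quadratic case, isometries and totally isotropic subspaces are taken with respect to the quadratic form. For $p=2$, non-degeneracy forces $\dim V$ to be even in this case. No finite group is lost, because then $\SO_{2n+1}(\F)\cong\Sp_{2n}(\F)$.

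Let $\mathbf G$ be the identity component of the isometry group. Then $n=\lfloor\dim_\F V/2\rfloor$ and $|\mathfrak g|=q^n|G|_p^2$. For a reductive group $\mathbf L$ put $\varepsilon_L=(-1)^{\mathrm{rel.rank}\,\mathbf L}$.

For $g\in G$ let $\beta_g(v,w)=\langle(1+g)v,w\rangle$. Both radicals of $\beta_g$ equal $\ker(1+g)$, so $\beta_g$ induces a non-degenerate form on $V/\ker(1+g)$. This is essentially the Wall form of $-g$. We define
$$\Delta(g)=\det\beta_g/\det\langle\cdot,\cdot\rangle\in\E^\times/\{xx^c:x\in\E^\times\},$$
using Gram determinants on $V/\ker(1+g)$ and on $V$. If $\chi$ is conjugate-dual, then $\chi(\Delta(g))$ is well defined.

\subsection{Rational tori}\label{ss:tori}
Let $\mathbf T$ be a rational maximal torus. Let $V'$ be the orthogonal complement of the fixed space of $\mathbf T$, so $V'=V$ unless $\dim_\F V$ is odd. The commutant $A$ of $\mathbf T$ in $\mathrm{End}_\E(V')$ is an \'etale $\E$-algebra, and $V'$ is free of rank one over $A$. The adjoint involution $x\mapsto\bar x$ preserves $A$. The algebra $A$ is quadratic \'etale over the fixed algebra $A_0$, and $\dim_\F A_0=n$. We have
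$$\mathbf T=\{t\in\mathbf A^\times:t\bar t=1\}.$$
The map $h\colon\mathbf A^\times\to\mathbf T$, $h(x)=x/\bar x$, is a torsor under $\mathbf A_0^\times$. Hence it is smooth, and it is surjective on rational points.

Write $A_0=\prod_i\F_{k_i}$, and correspondingly $A=\prod A_i$ and $T=\prod T_i$. Either $A_i=\F_{k_i}\times\F_{k_i}$ and $|T_i|=q^{k_i}-1$, or $A_i=\F_{2k_i}$ and $|T_i|=q^{k_i}+1$. We call the factor \emph{split} or \emph{non-split} accordingly. In the unitary case it is split exactly when $k_i$ is even. For an \'etale algebra $B$, let $\varepsilon_B$ be $-1$ raised to the number of its field factors. Then $\varepsilon_T=\varepsilon_A\varepsilon_{A_0}$.

\subsection{Deligne--Lusztig theory}
Let $W$ be the Weyl group, and let $\mathbf T_w$ be a rational maximal torus of type $w\in W$. We use the following facts from \cite[Chapters 12, 13]{DM}. If $\Phi(g)$ depends only on the semisimple part of $g$, then
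\begin{equation}\label{eq:pconst}
\Phi=\frac1{|W|}\sum_w R_{T_w}^G(\Phi|_{T_w}).
\end{equation}
For irreducible $\pi$, $w\in W$ and a character $\theta$ of $T_w$, put
$$\mu_\pi(w,\theta)=\frac{\varepsilon_G\varepsilon_{T_w}|G|_{p'}}{|W|\,|T_w|\dim\pi}\,\langle\pi,R_{T_w}^G(\theta)\rangle .$$
The expansion of the regular character gives $\sum_{w,\theta}\mu_\pi(w,\theta)=1$. The pairs $(T_w,\theta)$ with $\mu_\pi(w,\theta)\neq0$ are all geometrically conjugate.

For a function $\phi$ on a torus $T$ write $\widehat\phi(\theta)=\sum_{t\in T}\phi(t)\theta(t)$.

\begin{lemma}\label{lem:avg}
If $\Phi=|W|^{-1}\sum_wR_{T_w}^G(\phi_w)$, then
$$J(\pi,\Phi)=\sum_{w,\theta}\mu_\pi(w,\theta)\,\varepsilon_G\varepsilon_{T_w}q^{-n/2}\,\widehat{\phi_w}(\theta).$$
\end{lemma}
\begin{proof}
We have $\phi_w=|T_w|^{-1}\sum_\theta\widehat{\phi_w}(\theta)\theta^{-1}$ and $\sum_gR_{T_w}^G(\theta^{-1})(g)\tr\pi(g)=|G|\langle\pi,R_{T_w}^G(\theta)\rangle$. Substitute these and use $|\mathfrak g|^{1/2}=q^{n/2}|G|_p$.
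\end{proof}

\subsection{Gauss sums}\label{ss:gauss}
The transfer of a character $\theta$ of $T$ is the character $\theta^\natural=\theta\circ h$ of $A^\times$. As in \cite{YZ}, put
\begin{equation}\label{eq:gauss}
\tau(\theta^\natural\times\chi,\psi)=\varepsilon_Aq^{-n}\sum_{x\in A^\times}\theta^\natural(x)^{-1}\chi^{-1}(\Nm_{A/\E}x)\,\psi(\tr_{A/\F}x).
\end{equation}
This is a product of abelian Gauss sums, so it is non-zero.

Choose a field $\F_e\supset\E$ that splits $A$. The composite of $\theta^\natural$ with the norm has one component, a character of $\F_e^\times$, for each $\E$-algebra map $A\to\F_e$. Call the multiset of these components the \emph{spectrum} of $(T,\theta)$. Under the identifications that define the dual group, it is the multiset of eigenvalues of the semisimple element $s\in G^*$ attached to $(T,\theta)$. (One eigenvalue $1$ is omitted when $G$ is symplectic.)

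An element of $\mathbf G(\F_e)$ that conjugates one torus to another also identifies the two algebras with involution. Hence geometrically conjugate pairs have the same spectrum. By the Hasse--Davenport relation, \eqref{eq:gauss} depends only on $\chi$, $\psi$ and the spectrum. So \emph{the sum \eqref{eq:gauss} is invariant under geometric conjugacy}. For odd $q$ this is proved in \cite[\S3.4]{YZ}.

\subsection{Trace functions}
Fix $\Ql\cong\mathbb C$ with $\ell\ne p$. All functors are derived, and $t_{\mathcal K}$ denotes the Frobenius trace function of a complex $\mathcal K$. For a character $\theta$ of the rational points of a torus, $\cL_\theta$ is the rank one local system whose trace function over each $\F_e$ is $\theta$ composed with the norm.

\begin{lemma}\label{lem:cone}
Let $j\colon\mathbf U\to\mathbf M$ be a dense open cone in a vector space. Let $\cL=f^*\cL_\theta$, where $f$ is a map from $\mathbf U$ to a torus that is homogeneous with respect to some cocharacter. Suppose that, for every $e\geq1$, the sum over $\mathbf U(\F_e)$ of the trace function of $\cL^{-1}$ equals $q^{e\dim\mathbf M}\sum_in_i\alpha_i^{-e}$, where $n_i\in\mathbb Z$. Then $t_{j_*\cL}(0)=\sum_in_i\alpha_i$.
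\end{lemma}
\begin{proof}
Let $\mathbb G_m$ act on $\mathbf M$ through its $k$-th power, where $k$ is the order of $\theta$. Then $j_*\cL$ is equivariant. By the contraction lemma \cite{Sp}, its stalk at $0$ is $R\Gamma(\mathbf U_{\overline\F},\cL)$. By the trace formula for all $e$, the Frobenius eigenvalues on $H_c^*(\mathbf U_{\overline\F},\cL^{-1})$, counted with signs, are the numbers $q^{\dim \mathbf M}/\alpha_i$ with multiplicities $n_i$. Now apply Poincar\'e duality.
\end{proof}

For a rational maximal torus $\mathbf T$ let
$$\mathbf Z_T=\{(g,t)\in\mathbf G\times\mathbf T:\text{the semisimple part of $g$ is conjugate to }t\},$$
with projections $\pr_G$, which is finite, and $\pr_T$. Let $\mathcal I_T$ be its intersection complex, normalized to be $\Ql$ on the smooth locus.

Choose a Borel subgroup $\mathbf B\supset\mathbf T$ over $\overline\F$, and let $\widetilde{\mathbf G}=\{(g,x\mathbf B):x^{-1}gx\in\mathbf B\}$. The natural map $\alpha\colon\widetilde{\mathbf G}\to\mathbf T$ is smooth. The map $\nu=(g,\alpha)\colon\widetilde{\mathbf G}\to\mathbf Z_T$ is proper, birational and small \cite{Lu84b}. Therefore $\mathcal I_T=\nu_*\Ql$ over $\overline\F$.

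The complex $\pr_{G*}(\mathcal I_T\otimes\pr_T^*\cL_\theta)$ is the character sheaf complex attached to $(\mathbf T,\theta)$. Its trace function is $R_T^G(\theta)$. This is a theorem of Lusztig \cite[Theorem 1.14]{Lu90}, extended to all $p$ and $q$ by Shoji \cite[Theorem 5.5]{Sh}. By linearity in $\theta$, the function $t_{\mathcal I_T}$ is the kernel of the operator $R_T^G$. Thus, for every complex $\mathcal K$ on $\mathbf T$,
\begin{equation}\label{eq:LS}
\pr_{G*}(\mathcal I_T\otimes\pr_T^*\mathcal K)\quad\text{has trace function}\quad R_T^G(t_{\mathcal K}).
\end{equation}
See \cite{BK,LL} for this form of the statement.

\section{Stable Jacobi sums}\label{s:stable}

In this section $\chi$ is arbitrary. Let $j\colon\mathbf U\to\mathbf G$ be the dense open set where $\det(1+g)$ is invertible. Let $\cL$ be the pullback to $\mathbf U$ of the local system $\cL_\chi$ on $\mathrm{Res}_{\E/\F}\mathbb G_m$ along $g\mapsto\det(1+g)$. Then $\Phi_\chi$ is the trace function of $j_!\cL$.

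\subsection{The kernel as a direct image}
Let $\mathbf M_d$ be the space of $d\times d$ matrices that are hermitian, symmetric or alternating, according as $G$ is unitary, symplectic or orthogonal. Let $j_d\colon\mathbf M_d^\times\to\mathbf M_d$ be the inclusion of the invertible ones.

\begin{proposition}\label{prop:stalk}
The trace function of $j_*\cL$ is $\Phi^\st_\chi$.
\end{proposition}
\begin{proof}
Fix $g_0\in G$, and put $d=d(g_0)$ and $r=\dim_\E V$. Equip $V\oplus V$ with the difference of the forms on the two summands. The graph map $g\mapsto\Gamma_g=\{(gv,v)\}$ is an open immersion of $\mathbf G$ into the variety of totally isotropic subspaces of dimension $r$.

Choose a basis $v_1,\dots,v_r$ of $V$ whose first $d$ members span $\ker(1+g_0)$. Put $e_i=(g_0v_i,v_i)$ and $l_i=(v_i,-v_i)$. Then $l_i=-e_i$ for $i\le d$, and
\begin{equation}\label{eq:pair}
\langle(gv_i,v_i),l_k\rangle=\beta_g(v_i,v_k).
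\end{equation}
The span of $l_{d+1},\dots,l_r$ is totally isotropic and meets $\Gamma_{g_0}$ trivially. So it lies in a totally isotropic complement $L'$ of $\Gamma_{g_0}$. Let $f_1,\dots,f_r$ be the basis of $L'$ with $\langle f_k,e_i\rangle=-\delta_{ik}$.

The totally isotropic complements of $L'$ form an open chart isomorphic to $\mathbf M_r$. The point $X\in\mathbf M_r$ is the span of the vectors $e_i(X)=e_i+\sum_kX_{ik}f_k$. Let $X'\in\mathbf M_d$ be the upper left block of $X$. Then $g\mapsto X'(g)$ is a smooth map on a neighborhood of $g_0$, and $X'(g_0)=0$. We have
$$\big(\langle e_i(X),l_k\rangle\big)_{i,k}=\begin{pmatrix}X'&0\\ *&(\beta_{g_0}(v_i,v_k))_{i,k>d}\end{pmatrix}.$$
The two bases $e_i(X(g))$ and $(gv_i,v_i)$ of $\Gamma_g$ agree at $g=g_0$. Comparing determinants with \eqref{eq:pair}, we obtain
$$\det(1+g)=u(g)\det X'(g)$$
near $g_0$, where $u$ is a unit and $u(g_0)$ represents $\Delta(g_0)$. In particular $\mathbf M_d^\times$ is non-empty, so $d$ is even in the orthogonal case.

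By smooth base change, $j_*\cL$ is isomorphic near $g_0$ to $u^*\cL_\chi\otimes (X')^*j_{d*}{\det}^*\cL_\chi$. Lemma \ref{lem:matrix} gives the trace of $j_{d*}\det^*\cL_\chi$ at $0$, and the proposition follows.
\end{proof}

\subsection{Expansion in Deligne--Lusztig characters}
For a rational maximal torus $\mathbf T$, let $\mathcal K_T$ be the direct image of $\cL|_{\mathbf U\cap\mathbf T}$ under the inclusion $\mathbf U\cap\mathbf T\to\mathbf T$. Let $\phi_T$ be its trace function. In general $\phi_T$ is not the restriction of $\Phi_\chi^\st$ to $T$.

\begin{proposition}\label{prop:expand}
We have $\Phi_\chi^\st=|W|^{-1}\sum_wR_{T_w}^G(\phi_{T_w})$.
\end{proposition}
\begin{proof}
On $\mathbf Z_T$ we have $\det(1+g)=\det(1+t)$. So $\pr_G^{-1}(\mathbf U)$ and $\pr_T^{-1}(\mathbf U\cap\mathbf T)$ are the same open set $j_Z\colon\mathbf Z^\circ\to\mathbf Z_T$, and the two pullbacks of $\cL$ to it agree.

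Put $\mathcal M=\mathcal I_T\otimes\pr_T^*\mathcal K_T$. Over $\overline\F$ the projection formula gives $\mathcal M=\nu_*\alpha^*\mathcal K_T$. Since $\alpha$ is smooth, $\alpha^*\mathcal K_T$ is a direct image from $\nu^{-1}(\mathbf Z^\circ)$. Hence $\mathcal M$ is a direct image from $\mathbf Z^\circ$. So the adjunction map $\mathcal M\to j_{Z*}j_Z^*\mathcal M$, which is defined over $\F$, is an isomorphism. Applying $\pr_{G*}$, we get
$$\pr_{G*}\mathcal M\cong j_*(\cL\otimes j^*\mathcal S_T),\qquad\text{where }\mathcal S_T=\pr_{G*}\mathcal I_T.$$
By \eqref{eq:LS}, this complex has trace function $R_T^G(\phi_T)$.

The complex $\mathcal S_T$ is the intermediate extension of the local system attached to the $W$-covering $\pr_G$ of the strongly regular semisimple locus. Thus $W$ acts on $\mathcal S=\mathcal S_{T_1}$, and $\mathcal S^W=\Ql$ because $\mathbf G$ is smooth. Moreover, $\mathcal S_{T_w}$ is $\mathcal S$ with its Frobenius structure composed with the action of $w^{\pm1}$, the sign depending only on conventions. Indeed, this holds for the coverings, and intermediate extension is a functor.

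It follows that $R_{T_w}^G(\phi_{T_w})$ is the trace of Frobenius composed with $w^{\pm1}$ on the stalks of $j_*(\cL\otimes j^*\mathcal S)$. The average over $w$ is the trace of Frobenius on the summand $j_*(\cL\otimes j^*\mathcal S^W)=j_*\cL$. We conclude by Proposition \ref{prop:stalk}.
\end{proof}

\subsection{Torus computation}
Keep the notation of \S\ref{ss:tori}. For $a\in\F_k^\times$ put $\varphi_k(a)=\chi_0(\Nm_{\F_k/\F}a)$. Put $\varphi_k(0)=1-q^k$ if $\chi_0=1$, and $\varphi_k(0)=0$ otherwise.

\begin{proposition}\label{prop:torus}
For $x=(x_i)\in A^\times$ we have
\begin{equation}\label{eq:phiT}
\phi_T(h(x))=\chi(b)\,\chi^{-1}(\Nm_{A/\E}\bar x)\prod_i\varphi_{k_i}(x_i+\bar x_i).
\end{equation}
For every character $\theta$ of $T$,
\begin{equation}\label{eq:mellin}
\varepsilon_G\varepsilon_Tq^{-n/2}\,\widehat{\phi_T}(\theta)=c_V(\chi,\psi)\,\tau(\theta^\natural\times\chi,\psi).
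\end{equation}
\end{proposition}
\begin{proof}
We have $1+h(x)=(x+\bar x)/\bar x$, and therefore
\begin{equation}\label{eq:det}
\det(1+h(x))=b\cdot\Nm_{A/\E}(\bar x)^{-1}\cdot\Nm_{A_0/\F}(x+\bar x)^{2/[\E:\F]}.
\end{equation}
Both $h$ and the map $\mathbf A^\times\to\mathbf A_0$, $x\mapsto x+\bar x$, are smooth. By smooth base change, \eqref{eq:phiT} reduces to the following claim: the direct image of $\cL_{\chi_0\circ\Nm}$ under $\mathbf A_0^\times\to\mathbf A_0$ has trace $\prod_i\varphi_{k_i}(a_i)$ at $a=(a_i)$.

Near $a$, the factors with $a_i\ne0$ contribute a local system. We apply Lemma \ref{lem:cone} to the product of the remaining factors, if there are any. When $\chi_0\neq1$, all the sums in that lemma vanish. When $\chi_0=1$, note that $\mathrm{Res}_{\F_k/\F}\mathbb G_m$ has $q^{ek}\det(1-q^{-e}C^{-e})$ points over $\F_e$, where $C$ is the permutation matrix of a $k$-cycle. So such a factor contributes $\det(1-qC)=1-q^k$. This proves the claim.

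By the Hasse--Davenport relation, and by direct evaluation when $a=0$,
$$\varphi_k(a)=-q^{-k/2}\tau(\chi_0,\psi)^{-k}\sum_{y\in\F_k^\times}\chi_0^{-1}(\Nm_{\F_k/\F}y)\,\psi(\tr_{\F_k/\F}ay)$$
for all $a\in\F_k$. Insert this in \eqref{eq:phiT} and put $z=\bar xy$ with $y\in A_0^\times$. Then $z$ runs over the fiber of $h$ above $h(x)^{-1}$, and we get
$$\phi_T(t)=\chi(b)\,\varepsilon_{A_0}q^{-n/2}\tau(\chi_0,\psi)^{-n}\sum_{h(z)=t^{-1}}\chi^{-1}(\Nm_{A/\E}z)\,\psi(\tr_{A/\F}z).$$
Multiply by $\theta(t)$ and sum over $t\in T$. Since $\varepsilon_A\varepsilon_{A_0}=\varepsilon_T$, the result is \eqref{eq:mellin}.
\end{proof}

\subsection{Stability}
\begin{proof}[Proof of Theorem \ref{thm:A}]
Lemma \ref{lem:avg}, Proposition \ref{prop:expand} and \eqref{eq:mellin} give
$$J^\st(\pi,\chi)=c_V(\chi,\psi)\sum_{w,\theta}\mu_\pi(w,\theta)\,\tau(\theta^\natural\times\chi,\psi).$$
By \S\ref{ss:gauss}, the Gauss sum is constant on the support of $\mu_\pi$, and its value depends only on the geometric series of $\pi$. The weights $\mu_\pi$ sum to $1$, so the theorem follows.
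\end{proof}

\begin{remark}\label{rem:sim}
Let $\widetilde G$ be the similitude group considered in \cite{YZ}, and extend both kernels by zero. Conjugation by a similitude changes $\Delta(g)$ by a square when $d(g)$ is even. When $d(g)$ is odd, either $\chi=1$ or $\Phi^\st_\chi(g)=0$. So both kernels are class functions on $\widetilde G$. Each Jacobi sum of an irreducible representation of $\widetilde G$ therefore equals that of any constituent of its restriction to $G$. Restriction respects Lusztig series \cite[Proposition 11.7]{Bo}, so Theorems \ref{thm:A} and \ref{thm:B} apply to $\widetilde G$ as well.
\end{remark}

The following deduction was suggested in \cite{YZ}, pending a definition of the sums for all $\chi$.

\begin{corollary}\label{cor:converse}
Suppose that $2n/[\E:\F]<1+(|\E|-1)/(2\sqrt{|\E|})$. If $J^\st(\pi,\chi)=J^\st(\pi',\chi)$ for all $\chi$, then $\pi$ and $\pi'$ lie in the same geometric Lusztig series. In the even orthogonal case this holds up to conjugation by the full orthogonal group.
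\end{corollary}
\begin{proof}
Yun \cite[Appendix]{NZ} proved that a character of an \'etale $\E$-algebra of degree less than $1+(|\E|-1)/(2\sqrt{|\E|})$ has its spectrum determined by its signed Gauss sums, twisted by all characters of $\E^\times$. By Theorem \ref{thm:A}, the semisimple parameters of $\pi$ and $\pi'$ thus have the same eigenvalues. The eigenvalues determine the geometric class, with the stated ambiguity in the even orthogonal case.
\end{proof}

\section{Conjugate-dual characters}\label{s:dual}

In this section $\chi_0=1$.

\subsection{Comparison on tori}
The character $\chi\circ\Nm_{A/\E}$ is trivial on $A_0^\times$. Hence it equals $\eta^\natural$ for a character $\eta=\prod\eta_i$ of $T$. By \eqref{eq:det} and \eqref{eq:phiT}, for $t=(t_i)\in T$,
$$\Phi_\chi(t)=\chi(b)\eta(t)\prod_i(1-\delta_{t_i,-1}),\qquad\phi_T(t)=\chi(b)\eta(t)\prod_i(1-q^{k_i}\delta_{t_i,-1}).$$
Let $\theta=\prod\theta_i$ be a character of $T$. Call the factor $T_i$ \emph{singular} if $\theta_i\eta_i=1$, and let $m$ be the sum of the $k_i$ over the singular factors.

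The sums $\widehat{\Phi_\chi|_T}(\theta)$ and $\widehat{\phi_T}(\theta)$ are products over $i$. A non-singular factor contributes $-\theta_i\eta_i(-1)$ to the first and $-q^{k_i}\theta_i\eta_i(-1)$ to the second. A singular factor contributes $|T_i|-1$ and $|T_i|-q^{k_i}$, respectively. Therefore $\widehat{\Phi_\chi|_T}(\theta)=q^{m-n}\omega(T,\theta)\,\widehat{\phi_T}(\theta)$, where
$$\omega(T,\theta)=\prod_{\text{singular, split}}(2-q^{k_i})\prod_{\text{singular, non-split}}q^{k_i}.$$

The singular factors contribute only the element $\chi^{-1}$ to the spectrum, and the other factors never contribute it. So $m$ depends only on the geometric class of $(T,\theta)$. From \eqref{eq:pconst}, Lemma \ref{lem:avg}, \eqref{eq:mellin} and Theorem \ref{thm:A} we obtain
\begin{equation}\label{eq:compare}
J^\dbl(\pi,\chi)=q^{m-n}J^\st(\pi,\chi)\sum_{w,\theta}\mu_\pi(w,\theta)\,\omega(T_w,\theta).
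\end{equation}
It remains to show that the last sum equals $P(\rho)$. This is clear if $m=0$, so we assume $m\ge1$.

\subsection{Reduction to unipotent characters}\label{ss:jordan}
Let $\pi$ lie in the rational series of $s\in G^*$, and let $\mathbf C$ be the centralizer of $s$ in $\mathbf G^*$. Write $\mathbf C^\circ=\mathbf H\times\mathbf H'$, where $\mathbf H$ is the factor acting on the eigenspace of $s$ that corresponds to $\chi^{-1}$. It has rank $m$, and its type is as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$G$&$\mathrm U_n$&$\Sp_{2n}$, $\chi=1$&$\Sp_{2n}$, $\chi\ne1$&$\SO_{2n+1}$&$\SO^\pm_{2n}$\\\hline
$H$&$\mathrm U_m$&$\SO_{2m+1}$&$\SO_{2m}^\pm$&$\Sp_{2m}$&$\SO_{2m}^\pm$\\\hline
\end{tabular}
\end{center}

We recall Lusztig's Jordan decomposition (\cite[Theorem 4.23]{Lu84}, \cite[Proposition 5.1]{Lu88}). It maps the series of $s$ onto the set of $C$-orbits $\mathcal O$ of unipotent characters of $C^\circ$. If $\pi\mapsto\mathcal O$ and $(T,\theta)$ is dual to $(T^*,s)$, then
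\begin{equation}\label{eq:jordan}
\langle\pi,R_T^G(\theta)\rangle=\varepsilon_G\varepsilon_{C^\circ}\sum_{\rho\otimes\rho'\in\mathcal O}\langle\rho\otimes\rho',R_{T^*}^{C^\circ}(1)\rangle .
\end{equation}
The characters $\rho$ of $H$ that occur here all have the same symbol or partition, since $C$ can only interchange the two characters of a degenerate symbol. Any one of them is the $\rho$ of Theorem \ref{thm:B}. We use the usual labels, for which the trivial character of $\mathrm U_m$ has partition $(m)$.

Let $W_m$ be the group of signed permutations of $m$ letters. The tori $T_y$ of $H$ are indexed by the elements $y$ of a set $W_H$. This set is the symmetric group $\mathfrak S_m$ if $H$ is unitary, and $W_m$ if $H$ has type $B$ or $C$. For $\SO_{2m}^+$ it is the subgroup of even elements of $W_m$, and for $\SO_{2m}^-$ it is the complement of that subgroup. Put $R_y=R_{T_y}^H(1)$.

If $T^*=T_y\times T'_{y'}$, then the singular factors of $T$ correspond to the cycles of $y$. The split ones correspond to the positive cycles, or to the cycles of even length in the unitary case. So $\omega(T,\theta)$ is a function $\omega(y)$ of $y$ alone. Put
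$$\xi_0(y)=\varepsilon_{T_y}/|T_y|,\qquad\xi_1(y)=\xi_0(y)\,\omega(y).$$
Both functions are products over the cycles of $y$. A cycle of length $k$ contributes
\begin{equation}\label{eq:xi}
\begin{array}{lll}
\text{split:}&\dfrac1{1-q^k}\text{ to }\xi_0,&1+\dfrac1{1-q^k}\text{ to }\xi_1;\\[3mm]
\text{non-split:}&\dfrac1{1+q^k}\text{ to }\xi_0,&1-\dfrac1{1+q^k}\text{ to }\xi_1.
\end{array}
\end{equation}
For a function $\xi$ on $W_H$ write $D_\rho(\xi)=\sum_{y\in W_H}\langle\rho,R_y\rangle\xi(y)$. Note that $D_\rho(\xi_0)$ is a non-zero multiple of $\dim\rho$.

\begin{lemma}\label{lem:reduce}
The sum in \eqref{eq:compare} equals $D_\rho(\xi_1)/D_\rho(\xi_0)$.
\end{lemma}
\begin{proof}
On invariant functions, the operation $|W|^{-1}\sum_{w,\theta}$ is the sum over $G$-classes of pairs $(T,\theta)$, weighted by $|N_G(\mathbf T,\theta)/T|^{-1}$. Duality matches the classes in the series of $s$ with the $C$-classes of rational maximal tori of $\mathbf C^\circ$, and it preserves these weights. So on this series the operation is $[C:C^\circ]^{-1}$ times the average over $(y,y')\in W_H\times W_{H'}$.

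By \eqref{eq:jordan}, the sum in \eqref{eq:compare} is therefore $\sum_{\rho\otimes\rho'\in\mathcal O}c_{\rho'}D_\rho(\xi_1)$ for certain constants $c_{\rho'}$. With the same constants,
$$\sum_{\rho\otimes\rho'\in\mathcal O}c_{\rho'}D_\rho(\xi_0)=\sum_{w,\theta}\mu_\pi(w,\theta)=1.$$
The functional $D_\rho$ is the same for all members of $\mathcal O$, and the lemma follows.
\end{proof}

\subsection{Evaluation by determinants}
For a specialization $X$ of the ring of symmetric functions, write $p_k[X]$, $h_a[X]$, $e_a[X]$ and $s_\lambda[X]$ for the values of the usual functions, with $h_a=0$ for $a<0$. Put $(Q)_a=\prod_{i=1}^a(1-Q^i)$. We use three standard facts \cite[Chapter I]{Mac}.
\begin{itemize}
\item If $p_k[X]=x^k/(1-Q^k)$ for all $k$, then $h_a[X]=x^a/(Q)_a$ and $e_a[X]=Q^{\binom a2}x^a/(Q)_a$.
\item Adding $1$ to every $p_k$ replaces $h_a$ by $\sum_{k\le a}h_k$, and $e_a$ by $e_a+e_{a-1}$.
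\item If $\lambda$ has $\beta$-set $a_1<\dots<a_N$, then $s_\lambda=\det(h_{a_i-j})_{1\le i\le N,\,0\le j<N}$.
\end{itemize}

We also use a consequence of Lagrange interpolation. Let $F_0,\dots,F_{N-1}$ be polynomials of degrees $0,\dots,N-1$, and let $z_1,\dots,z_N$ be distinct. In the matrix $(F_j(z_i))$, replace the column of $F_{N-1}$ by a vector $(y_i)$. This multiplies the determinant by
\begin{equation}\label{eq:lagrange}
\frac1{\mathrm{lc}(F_{N-1})}\sum_i\frac{y_i}{\prod_{j\ne i}(z_i-z_j)},
\end{equation}
where $\mathrm{lc}$ denotes the leading coefficient.

\subsubsection{Symplectic and orthogonal $H$}
Put $N^+=\lceil N/2\rceil$ and $N^-=\lfloor N/2\rfloor$. A pair of partitions $(\alpha,\beta)$ of total size $m$ defines a character $\varphi_{\alpha,\beta}$ of $W_m$, with $\varphi_{(m),\emptyset}=1$.

Lusztig's multiplicity formula reads as follows (\cite[Theorem 4.23]{Lu84}; see also \cite{Pan}). We have $D_\rho(\varphi_{\alpha,\beta})=0$ unless $\alpha$ and $\beta$ have $\beta$-sets $\Sigma^+$ and $\Sigma^-$, of sizes $N^+$ and $N^-$, whose entries together are $a_1,\dots,a_N$. In that case
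\begin{equation}\label{eq:fourier}
D_\rho(\varphi_{\alpha,\beta})=c_\rho\,(-1)^{|\Sigma^-\cap\Lambda^-|+|\Sigma^-\cap\Lambda_0|},\qquad\Lambda_0=\{a_2,a_4,\dots\},
\end{equation}
where $c_\rho\ne0$ does not depend on $(\alpha,\beta)$. The exponent is usually written as $|(\Sigma^-\triangle\Lambda_0)\cap(\Lambda^-\triangle\Lambda_0)|$. Modulo $2$, this differs from ours by a constant.

\begin{lemma}\label{lem:laplace}
Let $\xi$ be the function on $W_m$ to which a positive $k$-cycle contributes the factor $p_k[X]+p_k[Y]$, and a negative $k$-cycle the factor $p_k[X]-p_k[Y]$. Let $M(X,Y)$ be the $N\times N$ matrix whose $i$-th row is
$$\big(h_{a_i-j}[X]\ \ (0\le j<N^+);\quad\sigma_ih_{a_i-j}[Y]\ \ (0\le j<N^-)\big).$$
Then $D_\rho(\xi)=c'_\rho\det M(X,Y)$, where $c'_\rho\neq0$ does not depend on $X$ and $Y$.
\end{lemma}
\begin{proof}
By the Frobenius formula for $W_m$ \cite[Chapter I, Appendix B]{Mac}, we have $\xi=\sum s_\alpha[X]s_\beta[Y]\varphi_{\alpha,\beta}$.

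Expand $\det M(X,Y)$ along its last $N^-$ columns. A set $I$ of $N^-$ rows contributes zero unless it contains exactly one row from each pair of equal entries. In that case let $\Sigma^-=\{a_i:i\in I\}$, and let $\Sigma^+$ be the set of remaining entries. Up to a global sign, the contribution is
$$s_\alpha[X]\,s_\beta[Y]\prod_{i\in I}(-1)^{i-1}\sigma_i .$$
Equal entries occupy adjacent rows and have opposite $\sigma_i$. So the two choices of a row give the same sign, and each pair contributes a constant factor $\pm2$. For an unrepeated entry, $i$ is even exactly when $a_i\in\Lambda_0$, and $\sigma_i=-1$ exactly when $a_i\in\Lambda^-$. Repeated entries do not affect the sign in \eqref{eq:fourier}. Thus the signs agree with \eqref{eq:fourier}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
Put $Q=q^2$. By \eqref{eq:xi}, the functions $\xi_0$ and $\xi_1$ arise from the specializations
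$$p_k[X_0]=p_k[Y_1]=\frac1{1-Q^k},\qquad p_k[Y_0]=\frac{q^k}{1-Q^k},\qquad p_k[X_1]=1+\frac{q^k}{1-Q^k}.$$
Define $f_j(z)=\prod_{l=0}^{j-1}(1-Q^{-l}z^2)$ and $\tilde f_j(z)=q^{-j}zf_j(z)$. Then $f_j(z_i)=(Q)_{a_i}/(Q)_{a_i-j}$ for $j\le a_i$, and $f_j(z_i)=0$ for $j>a_i$.

Multiply row $i$ of $M(X_0,Y_0)$ by $(Q)_{a_i}$. The columns become the values at the points $z_i$ of
\begin{equation}\label{eq:cols0}
f_0,\dots,f_{N^+-1};\quad\tilde f_0,\dots,\tilde f_{N^--1}.
\end{equation}
These polynomials have degrees $0,\dots,N-1$ in some order. The one of top degree is $f_{N^+-1}$ for odd $N$ and $\tilde f_{N^--1}$ for even $N$. In both cases its leading coefficient is $(-1)^{N^+-1}q^{-\lfloor(N-2)^2/4\rfloor}$.

Multiply row $i$ of $M(X_1,Y_1)$ by $\sigma_i(Q)_{a_i}$. The first $N^+$ columns become $\sum_{j'\ge j}\tilde f_{j'}$ for $0\le j<N^+$, and the others become $f_j$ for $0\le j<N^-$. Column operations turn this into
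\begin{equation}\label{eq:cols1}
\tilde f_0,\dots,\tilde f_{N^+-2},\,U;\quad f_0,\dots,f_{N^--1},
\end{equation}
where $U(z_i)=\sum_{j\ge0}\tilde f_j(z_i)=\sigma_iu_{a_i}$.

After $N^-$ transpositions, \eqref{eq:cols1} becomes \eqref{eq:cols0} with the polynomial of top degree replaced by $U$. By Lemma \ref{lem:laplace} and \eqref{eq:lagrange},
$$\frac{D_\rho(\xi_1)}{D_\rho(\xi_0)}=(-1)^{|\Lambda^-|+N^-+N^+-1}\,q^{\lfloor(N-2)^2/4\rfloor}\sum_i\frac{\sigma_iu_{a_i}}{\prod_{j\ne i}(z_i-z_j)}=P(\rho).$$
Combine this with Lemma \ref{lem:reduce}, \eqref{eq:compare} and Theorem \ref{thm:A}.
\end{proof}

\subsubsection{Unitary $H$}
\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
Up to a sign independent of $y$, the multiplicity $\langle\rho,R_y\rangle$ is the value at $y$ of the character of $\mathfrak S_m$ attached to $\lambda$ \cite{LS}. Put $Q=-q$. By \eqref{eq:xi} and the Frobenius formula, $D_\rho(\xi_1)/D_\rho(\xi_0)=s_\lambda[X_1]/s_\lambda[X_0]$, where
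$$p_k[X_0]=\frac1{1-Q^k},\qquad p_k[X_1]=1+\frac{(-1)^k}{1-Q^k}.$$
Put $f_j(z)=\prod_{l=0}^{j-1}(Q^{-l}z-1)$. Then
$$(Q)_{a_i}h_{a_i-j}[X_0]=(-1)^jf_j(z_i),\qquad(Q)_{a_i}h_{a_i-j}[X_1]=(-1)^{a_i}\sum_{j'\ge j}f_{j'}(z_i).$$
We have $\sum_{j\geq0}f_j(z_i)=v_{a_i}$. So after column operations, the columns $\sum_{j'\ge j}f_{j'}$ become $f_0,\dots,f_{N-2}$ and $(v_{a_i})$. The signs multiply to $(-1)^{\sum a_i+\binom N2}=(-1)^m$, and $\mathrm{lc}(f_{N-1})=Q^{-\binom{N-1}2}$. By \eqref{eq:lagrange}, the ratio is $P(\rho)$. We conclude as in the previous proof.
\end{proof}

\subsection{Failure of stability}
\begin{corollary}\label{cor:unstable}
Let $\chi$ be conjugate-dual. Then $J^\dbl(\cdot,\chi)$ is constant on the rational Lusztig series of $s$ if and only if $\mathbf H$ is a torus.
\end{corollary}
\begin{proof}
A torus has only one unipotent character, which gives one implication. For the other, we compare the trivial character of $H$ with the Steinberg character $\mathrm{St}$. Both occur as $\rho$ for some $\pi$ in the series.

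The multiplicity $\langle\mathrm{St},R_y\rangle$ is the sign of $y$, up to a global sign. So $D_{\mathrm{St}}(\xi)$ is proportional to $e_m[Y]$ in types $B$ and $C$, to $e_m[Y]\pm e_m[X]$ for $\SO_{2m}^\pm$, and to $e_m[X]$ for $\mathrm U_m$. This gives the second row of the following table. The first row is Theorem \ref{thm:B}.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$H$&$\Sp_{2m}$, $\SO_{2m+1}$&$\SO_{2m}^\pm$&$\mathrm U_m$\\\hline
$P(1)$&$u_m$&$(u_m\pm1)/(1\pm q^m)$&$(-1)^mv_m$\\\hline
$P(\mathrm{St})$&$q^{-m}$&$q^{1-m}\pm(1-q)$&$q^{1-m}+(-1)^m(1-q)$\\\hline
\end{tabular}
\end{center}
If $\mathbf H$ is not a torus, then $m\ge1$ in the first case and $m\geq2$ in the other two. So $P(1)$ is $p$-integral and $P(\mathrm{St})$ is not.
\end{proof}

\begin{example}
Let $G=\Sp_4(\F)$ with $q=2$, so that $G\cong\mathfrak S_6$, and let $\chi=1$. Consider the trivial representation, the sign representation, the unipotent representation of dimension $9$, and the Steinberg representation. All four are unipotent. Theorem \ref{thm:B} says that $\sum_g\Phi_1(g)\pi(g)$ acts on them by $304$, $64$, $-16$ and $4$. The kernel $\Phi^\st_1$ takes the values $1,-1,-1,7,7$ for $d(g)=0,\dots,4$, and Theorem \ref{thm:A} says that it acts by $16$ on all four. These values agree with the character table of $\mathfrak S_6$.
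\end{example}

\appendix
\section{Evaluation of some matrix sums}\label{app}

\begin{lemma}\label{lem:matrix}
Let $d\ge1$, with $d$ even in the orthogonal case. The trace of $j_{d*}\det^*\cL_\chi$ at $0\in\mathbf M_d$ is $\kappa_\chi(d)$ if $\chi_0=1$, and $0$ otherwise.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:cone}, it suffices to compute
$$S_e=\sum_{X\in\mathbf M_d^\times(\F_e)}\chi^{-1}(\Nm\det X)$$
for all $e$, where $\Nm$ is the norm from $\E\otimes\F_e$ to $\E$.

The substitution $X\mapsto gX\,{}^tg^c$ multiplies $S_e$ by $\chi^{-1}(xx^c)$, where $x=\Nm\det g$ is an arbitrary element of $\E^\times$. Hence $S_e=0$ if $\chi_0\neq1$.

Let $\chi_0=1$, and exclude for now the symplectic case with $\chi\ne1$. Then every summand is $1$, because a hermitian determinant lies in $\F_e$ and an alternating determinant is a square. The classical counts of non-degenerate forms (see \cite{MW} for the symmetric and alternating ones, in every characteristic) give
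$$S_e=|\mathbf M_d^\times(\F_e)|=q^{e\dim\mathbf M_d}\prod_i(1-\alpha_i^{-e}).$$
In the hermitian case $\alpha_i=-(-q)^i$ for $1\le i\le d$. Here the count is $|\mathrm{GL}_d(\F_e)|$ for even $e$, and the index of the unitary group in $\mathrm{GL}_d(\F_{2e})$ for odd $e$. In the other two cases $\alpha_i=q^{2i-1}$ for $1\le i\le\lceil d/2\rceil$. So the trace is $\prod_i(1-\alpha_i)=\kappa_\chi(d)$.

Finally, let $G$ be symplectic and $\chi$ of order two, so that $q$ is odd. For odd $d$, scaling $X$ by a non-square gives $S_e=0$. For $d=2k$, the invertible symmetric matrices form a split and a non-split orbit. Their sizes are in the ratio $(q^{ek}+1):(q^{ek}-1)$, and the split orbit has determinant $(-1)^k$ modulo squares. Hence
$$S_e=(\chi(-1)q)^{-ek}\,|\mathbf M_d^\times(\F_e)|,$$
and the trace is $(\chi(-1)q)^k\prod_{i=1}^k(1-q^{2i-1})$.
\end{proof}

\end{document}
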